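# Classification of Integrable Invariant Geodesic Flows on Ledger–Obata Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all invariant metrics with analytically integrable geodesic flow on the Ledger–Obata spaces $K^n/\mathrm{diag}(K)$, for every $n$ and every compact simple Lie group $K$. If $\mathrm{rank}\,K\ge2$, they are the Gaudin metrics and their iterated compositions. In rank one there is exactly one more building block, which has a quartic integral. For $K=SU(2)$ this classifies the classical Heisenberg spin clusters that are polynomially integrable for generic spin lengths, and it disproves a conjecture of Steinigeweg and Schmidt. For $n\ge5$, a generic invariant metric has positive topological entropy.

## 1 Introduction

**Invariant Metrics and Spin Clusters.** Let $K$ be a compact connected simple Lie group, with Lie algebra $\mathfrak k$ and invariant scalar product $\langle\cdot,\cdot\rangle$. We consider $G$-invariant metrics on the Ledger–Obata space [LO]
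$$Q=G/H,\qquad G=K^n,\qquad H=\mathrm{diag}(K).$$
The cotangent space at the origin is $\mathfrak v=\{x\in\mathfrak k^n\mid x_1+\dots+x_n=0\}$. The first $m=n-1$ factors of $G$ act simply transitively, and $x_1,\dots,x_m$ are the left-invariant momenta on $Q\cong K^m$. Since the adjoint representation is absolutely irreducible, invariant metrics correspond to the Hamiltonians
$$h=\frac12\sum_{i,j=1}^m A_{ij}\langle x_i,x_j\rangle, \tag{1}$$
where $A$ is a positive definite symmetric matrix. The geodesic flow reduces to the Euler equations
$$\dot x_i=\sum_{j=1}^m A_{ij}[x_i,x_j],\qquad i=1,\dots,m. \tag{2}$$
Only the off-diagonal entries of $A$ occur here, and they are arbitrary real numbers. For $\mathfrak k=\mathfrak{su}(2)$, this is the general isotropic Heisenberg system of $m$ classical spins.

**Complete Sets of Integrals.** A set of functions on a Poisson manifold is *complete* if, on an open dense subset, the span of their differentials contains its skew-orthogonal complement. Equivalently, the generic level sets are isotropic submanifolds of the symplectic leaves. A system with a complete set of integrals is *integrable in the noncommutative sense*. It is *Liouville integrable* if this set can be chosen commutative.

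**Known Integrable Cases.** Jovanović [J1] proved Liouville integrability for the normal metric on $Q$, for Nikonorov's Einstein metric, and for a family of metrics attached to a flag of subalgebras. Another family is given by the *Gaudin matrices*
$$A_{ij}=\frac{b_i-b_j}{z_i-z_j}\quad(i\ne j),\qquad b_i,z_i\in\mathbb R,\quad z_i\text{ distinct}, \tag{3}$$
see Panasyuk [P]. Their degenerations are studied in [CFR, AFV].

Much less is known in the converse direction. Families of commuting *quadratic* Hamiltonians of maximal dimension were classified by Aguirre, Felder and Veselov [AFV]. Steinigeweg and Schmidt [SS] raised the problem of describing all integrable Heisenberg systems. They conjectured that an integrable system of $m$ unit spins always has $m-1$ independent commuting integrals of the form (1).

For diagonal metrics on $SO(N)$, condition (3) is Manakov's condition. Under a nondegeneracy assumption, it is necessary for algebraic integrability there (Adler and van Moerbeke [AM], Haine [H]). Obstructions to analytic integrability on $\mathfrak{so}(4)$ were found by Veselov [V]. Left-invariant metrics with positive entropy on compact groups were constructed by Butler and Paternain [BP].

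**Results and Outline of the Paper.** A subset $I\subset\{1,\dots,m\}$ with $2\le|I|<m$ is a *block* of $A$ if, for each $k\notin I$, the entry $A_{ik}$ is the same for all $i\in I$. In that case we call $A$ the *composition* of two of its principal submatrices: $A_I$, and the matrix $A/I$ obtained by deleting all indices of $I$ but one.

A $4\times4$ matrix is *exceptional* if, after renumbering, one of the following holds:
$$A_{12}=A_{34},\quad A_{13}=A_{24},\quad A_{23}=A_{14}, \tag{4}$$
$$A_{ij}=A_{i4}+A_{j4}-A_{k4}\quad\text{for }\{i,j,k\}=\{1,2,3\}. \tag{4'}$$
In both cases $A_{14},A_{24},A_{34}$ are required to be distinct. The two types describe the same metrics on $K^5/\mathrm{diag}(K)$, up to a permutation of the five factors.

Let $\mathcal G$ be the smallest class of matrices that contains the Gaudin matrices and is closed under composition. Let $\mathcal G^+$ be the smallest such class that also contains the exceptional matrices. For distinct indices put
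$$M_{ijkl}=(A_{il}-A_{ij})(A_{jl}-A_{jk})(A_{kl}-A_{ik})-(A_{jl}-A_{ij})(A_{kl}-A_{jk})(A_{il}-A_{ik}).$$

**Theorem 1.** *For the geodesic flow of the metric (1) the following are equivalent.*

(i) *It has a complete set of real-analytic integrals on $T^*Q$.*

(ii) *It is Liouville integrable, with analytic integrals that are polynomial in momenta.*

(iii) *Either $\mathrm{rank}\,K\ge2$ and $A\in\mathcal G$, or $\mathrm{rank}\,K=1$ and $A\in\mathcal G^+$.*

*Moreover, $A\in\mathcal G$ if and only if all the cubics $M_{ijkl}$ vanish.*

No genericity is assumed for the metric, and no invariance or degree bound for the integrals.

**Theorem 2.** *Suppose that some principal $4\times4$ submatrix of $A$ has $M_{ijkl}\neq0$ and is not exceptional. Then the geodesic flow has positive topological entropy.*

Thus every invariant flow is integrable for $n\le4$, while a generic one has positive entropy for $n\ge5$. We do not determine the entropy of the non-integrable flows left out by Theorem 2.

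**Corollary 1.** *Let the off-diagonal part of $A$ be the adjacency matrix of a graph. If the graph has no induced path on four vertices, the flow is Liouville integrable. Otherwise it is not analytically integrable and has positive topological entropy.*

The second case includes the open nearest-neighbour chain with $m\ge4$ sites and the closed one with $m\ge5$ sites.

**Corollary 2.** *Consider the Heisenberg system (2) on a product of spheres $|x_i|=\ell_i$ in $\mathbb R^3$. For almost all $(\ell_1,\dots,\ell_m)$, it is Liouville integrable by polynomials if and only if $A\in\mathcal G^+$. The systems (4) are also Liouville integrable for unit spins, and they are counterexamples to the conjecture of [SS].*

Section 2 constructs the integrals. Section 3 derives obstructions involving five or six indices. The main point is that $2M$ is a sum of five terms, one for each way of setting one of five spins equal to zero. If $M\ne0$, one term has the same sign as $M$, and outside the exceptional case this produces a non-solvable monodromy group. Section 4 deduces Theorem 1 and Corollary 2. Section 5 proves Theorem 2 and Corollary 1.

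## 2 Construction of Integrals

**Symmetric Form of the Equations.** Write $h=\frac12\sum_{i,j=1}^nJ_{ij}\langle x_i,x_j\rangle$ on $\mathfrak v$. The symmetric matrix $J$ is determined up to the *gauge transformations* $J_{ij}\mapsto J_{ij}+t_i+t_j$. Consider on $\mathfrak v$ the system
$$\dot x_i=\Big[x_i,\sum_{j=1}^nJ_{ij}x_j\Big],\qquad i=1,\dots,n. \tag{5}$$
A gauge transformation adds $[x_i,\xi]$ to the right-hand side, with $\xi=\sum t_jx_j$. So it does not change the flow on $\mathfrak v/K$. In the gauge $J_{in}=0$ we recover $A$ and (2). Permuting the factors of $G$ gives an isometric metric, so any index can play the role of $n$.

A quintuple of indices $\{i,j,k,l,p\}$ is *exceptional with apex $p$* if
$$J_{ij}-J_{ip}-J_{jp}=J_{kl}-J_{kp}-J_{lp} \tag{6}$$
for each of the three splittings of $\{i,j,k,l\}$ into pairs, and the three values are distinct. This condition is gauge invariant. For $n=5$, (4) is the case of apex $5$ and (4') is the case of apex $4$.

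We shall use the notation
$$\chi_1=(1,1,-1,-1),\quad\chi_2=(1,-1,1,-1),\quad\chi_3=(1,-1,-1,1),\qquad y_a=\sum_{i=1}^4\chi_a(i)x_i .$$
Given numbers $\alpha_1,\alpha_2,\alpha_3$, we put $\kappa_1=\alpha_3-\alpha_2$, $\kappa_2=\alpha_1-\alpha_3$, $\kappa_3=\alpha_2-\alpha_1$.

**Commutative Algebras.** Let $f^1,\dots,f^r$ be basic invariants of $\mathfrak k$, where $r=\mathrm{rank}\,K$. Put $d=\sum\deg f^\alpha=\frac12(\dim K+r)$. By the theorem of Mishchenko and Fomenko [MF], the functions $x\mapsto f^\alpha(x+ty)$ commute, and for generic $x,y$ the $d$ coefficients $\xi_{\alpha,k}$ in
$$\nabla f^\alpha(x+ty)=\sum_{k<\deg f^\alpha}\xi_{\alpha,k}t^k$$
are linearly independent.

Let $\mu=x_1+\dots+x_m=-x_n$. Call a symmetric matrix $A$ *admissible* if there is a Poisson commutative algebra of $\mathrm{Ad}_K$-invariant polynomials on $\mathfrak k^m$ which contains $h$ and the Casimir functions, and which has $(m-1)d$ elements independent on a generic level of $\mu$.

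**Lemma 1.** *The matrices in $\mathcal G$ are admissible. If $r=1$, so are those in $\mathcal G^+$.*

Steps 1 and 3 below are well known (cf. [P, CFR, J1]).

*Proof.* Step 1. Let $A$ be given by (3), with $m\ge2$. Put $L(\lambda)=\sum x_i/(\lambda-z_i)$ and take the algebra generated by the functions $f^\alpha(L(\lambda))$. With $\xi=\nabla f^\alpha(L(\lambda))$ and $\xi'=\nabla f^\beta(L(\lambda'))$, the bracket of two generators is
$$\pm\langle L(\lambda)-L(\lambda'),[\xi,\xi']\rangle/(\lambda-\lambda')=0 .$$
The leading Laurent coefficients at the points $z_i$ are the Casimir functions. Up to Casimir functions, $h=\frac12\sum b_i\,\mathrm{res}_{z_i}\langle L,L\rangle$.

The polynomial $L(\lambda)\prod(\lambda-z_i)$ is an arbitrary $\mathfrak k$-valued polynomial of degree at most $m-1$, with top coefficient $\mu$. At the point $x+\lambda^{m-1}y$, the variation $\sum_{j\le m-2}\eta_j\lambda^j$ changes $f^\alpha$ by $\sum\langle\xi_{\alpha,k},\eta_j\rangle\lambda^{(m-1)k+j}$. This gives $(m-1)d$ independent differentials.

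Step 2. Let $\mathfrak k=(\mathbb R^3,\times)$ and let $A$ satisfy (4). Up to Casimir functions, $h=\frac12\sum\alpha_a|y_a|^2$ with distinct $\alpha_a$. Equations (2) become $\dot\mu=0$ and
$$\dot y_1=\kappa_1\,y_2\times y_3+\alpha_1\,\mu\times y_1,$$
together with its cyclic permutations. Put
$$F=\sum_{a=1}^3\frac{\langle\mu,y_a\rangle^2}{\kappa_a}-\frac{|\mu|^2|y_1|^2}{\kappa_1}. \tag{7}$$
By Cramer's rule,
$$\tfrac12\dot F=\sum_{\rm cyc}\langle\mu,y_1\rangle\langle\mu,y_2\times y_3\rangle-|\mu|^2\det(y_1,y_2,y_3)=0 .$$

Fix $\mu=\varepsilon e$ with $|e|=1$, and regard $|x_1|^2,\dots,|x_4|^2$, $h$ and $F/\varepsilon^2$ as functions of $y$. At $\varepsilon=0$ the first five span the same space as
$$\textstyle\sum|y_a|^2,\qquad \sum\alpha_a|y_a|^2,\qquad \langle y_a,y_b\rangle\quad(a<b).$$
They are invariant under rotations of $y$, and independent at any orthogonal basis $y_1,y_2,y_3$. The form $\sum y_a\otimes y_a/\kappa_a$ is indefinite, so we can choose $e$ not to be an eigenvector of it. Then $F/\varepsilon^2$ has a nonzero derivative along some rotation of $y$. Hence the six functions are independent for small $\varepsilon$, and $A$ is admissible. If we start from a basis with $\sum|y_a|^2=16$, the implicit function theorem gives such points with all $|x_i|=1$.

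For rotation invariant functions, independence on a nonzero level of $x_5$ is the same as independence together with $|x_5|^2$. So $|x_1|^2,\dots,|x_5|^2,h,F$ are independent integrals of the flow on $\mathfrak v/K$. This statement does not single out any index, so the matrices (4') are admissible as well.

Step 3. Let $I$ be a block, with $A_I$ and $A/I$ admissible. Put $y=\sum_{i\in I}x_i$. Take the algebra for $A_I$ in the variables $x_i$, $i\in I$, and the algebra for $A/I$ in the variables $y$ and $x_k$, $k\notin I$. The first is invariant, so it commutes with the components of $y$, and hence with the second. Together they generate an algebra containing $h$, with $(|I|-1)d+(m-|I|)d=(m-1)d$ functions independent on a generic level of $\mu$. $\Box$

*Proof of* (iii)$\Rightarrow$(ii). Add the functions $f^\alpha(\mu+ty)$, for a generic fixed $y$, to the algebra of Lemma 1. We obtain $md$ independent commuting left-invariant integrals on $T^*K^m$. The argument shift also gives $md$ independent commuting right-invariant integrals. At a generic point, the spans of the differentials of the left and right momenta meet in dimension $mr$. So there are $2md-mr=\dim Q$ independent commuting integrals. $\Box$

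The implication (ii)$\Rightarrow$(i) is obvious.

## 3 Obstructions to Integrability

**Reduction and Monodromy.** Let $\mathcal I$ be the algebra of polynomial integrals of (2). The next lemma is a polynomial version of the principle that integrability survives reduction by a compact group (see [J2, Section 5]).

**Lemma 2.** *If* (i) *holds, then $\mathcal I$ is complete.*

*Proof.* Let $\mathcal F$ be the algebra of analytic integrals on $T^*K^m$ that are polynomial in momenta. Since $h$ is homogeneous, the Taylor components of an analytic integral along the zero section belong to $\mathcal F$. So $\mathcal F$ is complete near the zero section, and hence complete by analyticity.

Killing tensors of a given degree form a finite-dimensional space. We can therefore choose a complete, finite-dimensional, $K^m$-stable subspace $E\subset\mathcal F$. We include in $E$ the right-invariant momenta, and finitely many elements of $\mathcal I$ that have the same level sets as $\mathcal I$. Let $\Psi:T^*K^m\to E^*$ be the evaluation map and $\pi:T^*K^m\to\mathfrak k^m$ the quotient map. The set where $\Psi$ has maximal rank is $\pi^{-1}(U)$ for an open dense $U$, and the levels of $\Psi$ in it are isotropic.

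Invariant polynomials on $E^*$ separate the $K^m$-orbits and pull back to elements of $\mathcal I$. Hence each level of $\mathcal I$ in $U$ equals $\pi(Z)$ for a level $Z$ of $\Psi$ in $\pi^{-1}(U)$. The right-invariant momenta are constant on $Z$. So $\pi(Z)$ lies in one adjoint orbit, and the symplectic form of that orbit pulls back to the canonical form on $Z$, up to sign. This form is zero. By Sard's theorem, the regular levels of $\mathcal I$ in $U$ are isotropic. $\Box$

The following criterion is of the type due to Ziglin [Z] and to Morales-Ruiz and Ramis [MR]. We need it on singular adjoint orbits, so we give a proof.

**Lemma 3.** *Let $\mathcal I$ be complete, and let $x(t)$ be a solution of (2) with $x(0)\in\mathfrak k^m$. Consider the loops in the complex $t$-plane, based at $0$, along which $x(t)$ continues analytically and returns to $x(0)$. The monodromy group of the variational equation along these loops is virtually solvable.*

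*Proof.* We work over $\mathbb C$. Each loop defines a germ $\phi$ of a Poisson automorphism that fixes $x(0)$ and every element of $\mathcal I$. The monodromy operator is $d\phi$.

The centralizer $\mathfrak l$ of $x(0)$ is reductive of rank $mr$. Take splitting coordinates $(v,s)$ at $x(0)$ [W]. Here $v$ are Darboux coordinates on the leaf $s=0$, and the linear part of the transverse Poisson structure is that of $\mathfrak l^*$. Give $v$ weight $1$ and $s$ weight $2$. The lowest part $\Lambda^0$ of the Poisson structure is the product of a constant symplectic structure and $\mathfrak l^*$. Its generic corank is again $mr$.

Ziglin's lemma [Z] states that, given $k$ independent holomorphic germs, there are $k$ polynomials in them whose lowest homogeneous parts are independent. The substitution $s_j=\sigma_j^2$ extends it to our weights. Let $k$ be the transcendence degree of $\mathcal I$, and choose $f_1,\dots,f_k\in\mathcal I$ with independent lowest parts $f_i^0$.

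The matrix of brackets of $k$ independent functions has generic rank at least $2k-m\dim K-mr$, with equality exactly when the functions form a complete set. This rank cannot increase on passing to lowest parts. Hence the $f_i^0$ are complete for $\Lambda^0$.

Since $\phi$ preserves the leaf $s=0$, the matrix $d\phi$ is block triangular, and its diagonal part $\phi^0$ is the lowest weighted part of $\phi$. So $\phi^0$ preserves $\Lambda^0$ and the $f_i^0$. Let $\mathfrak a$ be the Lie algebra of the Zariski closure of the group of all $\phi^0$. Its elements are block diagonal linear Poisson vector fields, tangent to the levels of the $f_i^0$.

In particular, they annihilate the centre of $\mathfrak l$, so they act on $\mathfrak l$ by inner derivations and are Hamiltonian. The levels are isotropic, so their Hamiltonians commute. Thus $\mathfrak a$ is abelian. The kernel of $d\phi\mapsto\phi^0$ is also abelian, and the lemma follows. $\Box$

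**A Cubic Cocycle.** Put
$$V(u_1,u_2,u_3)=(u_1-u_2)(u_2-u_3)(u_3-u_1)=\sum_{\rm cyc}u_1^2(u_3-u_2),$$
$$\Delta_{ijkl}=V(J_{ij}+J_{kl},\,J_{ik}+J_{jl},\,J_{il}+J_{jk}).$$
The quantity $\Delta$ is gauge invariant and alternating in its indices. Let $C$ be its simplicial coboundary:
$$C_{12345}=\Delta_{1234}-\Delta_{5234}-\Delta_{1534}-\Delta_{1254}-\Delta_{1235}=\sum_{p=1}^5\Delta_p . \tag{8}$$
Here $\Delta_p$ is the term that omits $p$, taken with its sign. Call a quintuple *flat* if $C=0$. Since $C$ is a cocycle, no sextuple contains exactly one non-flat quintuple.

In the gauge $J_{i5}=0$, let $(p_a,q_a)$ be the pairs $(J_{12},J_{34})$, $(J_{13},J_{24})$, $(J_{23},J_{14})$. Expanding (8), we get
$$\tfrac12C_{12345}=\sum_{\rm cyc}p_1q_1(p_3+q_3-p_2-q_2)=M_{1234}. \tag{9}$$

We can instead choose the gauge so that $J_{12}=J_{34}$, $J_{13}=J_{24}$, $J_{23}=J_{14}$ and $\sum_{i\le4}J_{i5}=0$. Then, for $i\ne j$ in $\{1,2,3,4\}$,
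$$J_{ij}=\sum_a\alpha_a\chi_a(i)\chi_a(j),\qquad J_{i5}=\sum_aw_a\chi_a(i). \tag{10}$$
In this gauge $\Delta_5=64V(\alpha)=-64\kappa_1\kappa_2\kappa_3$, and $\Delta_i=-8V\big((\alpha_a+\chi_a(i)w_a)_a\big)$ for $i\le4$. Summing gives $C=-32(\kappa_1\kappa_2\kappa_3+\sum\kappa_aw_a^2)$. If $\Delta_5\ne0$, we therefore have
$$\nu^2:=-\frac{\sum\kappa_aw_a^2}{\kappa_1\kappa_2\kappa_3}=1-\frac{2C}{\Delta_5}. \tag{11}$$
The quintuple is exceptional with apex $5$ exactly when $\Delta_5\ne0$ and $w=0$. So in an exceptional quintuple all $\Delta_p$ are nonzero, and
$$C/\Delta_p=\tfrac12\ \text{ at the apex},\qquad C/\Delta_p=-4\ \text{ at the other four indices}. \tag{12}$$

Set $x_i=0$ outside the quintuple and write $s=x_5$. In the gauge (10), system (5) reads
$$\dot y_1=\kappa_1[y_2,y_3]+[\alpha_1y_1+w_3y_2+w_2y_3,\,s]\ \text{ (and cyclically)},\qquad \dot s=\Big[s,\sum w_ay_a\Big]. \tag{13}$$
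Suppose $\Delta_5\ne0$, and renumber so that $\alpha_3$ lies between $\alpha_1$ and $\alpha_2$. Put $y_a=c_aT_a$, where the real numbers $c_a$ satisfy
$$c_1^2=-\frac1{\kappa_2\kappa_3},\quad c_2^2=-\frac1{\kappa_1\kappa_3},\quad c_3^2=\frac1{\kappa_1\kappa_2},\quad c_1c_2c_3=\frac1{\kappa_1\kappa_2\kappa_3}.$$
At $s=0$ we obtain a real form of Nahm's equations,
$$\dot T_1=-[T_2,T_3],\qquad\dot T_2=-[T_3,T_1],\qquad\dot T_3=[T_1,T_2]. \tag{14}$$
The field acting on $s$ is $B=\sum\beta_aT_a$, where $\beta_a=c_aw_a$ and $\beta_1^2+\beta_2^2-\beta_3^2=\nu^2$.

System (14) is invariant under $SO(2,1)$ acting on the index $a$. By a rotation and a boost, any nonzero $B$ can be brought to the form
$$B=\Omega T_1+\beta T_3,\qquad \Omega\beta\ne0,\qquad\Omega^2-\beta^2=\nu^2. \tag{15}$$
Let $e_1,e_2,e_3$ span a subalgebra $\mathfrak{su}(2)\subset\mathfrak k$, with $[e_1,e_2]=e_3$ cyclically. Then (14) has the *separatrix* solution
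$$T_1=\operatorname{sech}t\;e_1,\qquad T_2=\operatorname{sech}t\;e_2,\qquad T_3=\tanh t\;e_3. \tag{16}$$

**A Spin in the Field of the Separatrix.** The equation in the next lemma is the Allen–Eberly model, and formula (17) is classical [AE].

**Lemma 4.** *Consider $\dot s=[s,B]$ on $\mathfrak{su}(2)$, with $B$ given by (15) and (16), and suppose $\nu^2<1$.*

(a) *The solution that tends to $e_3$ as $t\to-\infty$ satisfies $\lim_{t\to+\infty}s_3\in(-1,1)$.*

(b) *The monodromy group around the poles of $B$ is Zariski dense in $SO(3,\mathbb C)$.*

*Proof.* With the Pauli matrices $\sigma_a$, the equation lifts to
$$\dot\psi=\tfrac i2(\Omega\operatorname{sech}t\;\sigma_1+\beta\tanh t\;\sigma_3)\psi .$$
Define operators on its solution space by $(N_\pm\psi)(t)=i\sigma_3\psi(t+\pi i)$. The continuation passes to the right of the pole $\pi i/2$ for $N_+$, and to the left for $N_-$.

There are orthonormal bases of solutions with $\psi_1^\pm\sim e^{\pm i\beta t/2}(1,0)$ and $\psi_2^\pm\sim e^{\mp i\beta t/2}(0,1)$ as $\mathrm{Re}\,t\to\pm\infty$. They are eigenbases of $N_\pm$, with eigenvalues $ie^{\mp\pi\beta/2}$ and $-ie^{\pm\pi\beta/2}$. Put $P=|(\psi_1^+,\psi_1^-)|^2$. Then
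$$\mathrm{tr}(N_-^{-1}N_+)=2P\cosh\pi\beta-2(1-P).$$
On the other hand, $N_-^{-1}N_+$ is the monodromy around $\pi i/2$. The residue there is $\frac12(\Omega\sigma_1+i\beta\sigma_3)$, with eigenvalues $\pm\nu/2$. So the trace is $2\cos\pi\nu$, and
$$P=\frac{\cos^2(\pi\nu/2)}{\cosh^2(\pi\beta/2)}. \tag{17}$$
Since $\beta\neq0$ and $-\beta^2<\nu^2<1$, we have $0<P<1$. The limit in (a) is $2P-1$, which proves (a).

The operators $N_\pm$ are semisimple, have infinite order, and have four distinct eigenlines. So they generate a Zariski dense subgroup of $SL(2,\mathbb C)$. The conjugates of $N_-^{-1}N_+$ by powers of $N_+$ are monodromies around the other poles. They generate a normal subgroup with cyclic quotient, which is therefore also dense. $\Box$

**Lemma 5.** *Let $x_1,\dots,x_n$ and $\xi$ be real linear combinations of $T_1,T_2,T_3$, with $\sum x_i=0$ and not all $x_i$ zero. Suppose that (14) implies*
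$$\dot x_i=\Big[x_i,\sum_jJ_{ij}x_j+\xi\Big],\qquad i=1,\dots,n .$$
*Suppose also that, for some $p$, we have $x_p=0$ and $\sum_jJ_{pj}x_j+\xi=\sum\beta_aT_a\ne0$, with $\beta_1^2+\beta_2^2-\beta_3^2<1$. Then* (i) *fails.*

*Proof.* Arrange (15) and substitute (16). Renumber so that $x_n\ne0$, and pass to the gauge $J_{in}=0$, changing $\xi$ accordingly. Solve $\dot k=k\xi$, $k(0)=1$, in $SL(2,\mathbb C)$. Then $\tilde x_i=\mathrm{Ad}_kx_i$ solves (2), and $\tilde x_n$ is constant. So the monodromy of $k$ centralizes $x_n(0)\ne0$ and is abelian. Hence $k$ and $\tilde x$ return to their initial values along all products of commutators of loops.

Since $\tilde x_p=0$, the variation $\delta\tilde x_p$ obeys a closed equation, and $s=\mathrm{Ad}_k^{-1}\delta\tilde x_p$ satisfies $\dot s=[s,B]$. If (i) held, Lemmas 2 and 3 would make the commutator subgroup of the group in Lemma 4(b) virtually solvable. But that subgroup is Zariski dense in $SO(3,\mathbb C)$. $\Box$

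Call a sextuple *sporadic* if, up to renumbering, gauge and a nonzero factor,
$$(J_{12},J_{14},J_{16})=(1,2,-1),\qquad(J_{32},J_{34},J_{36})=(2,1,-2), \tag{18}$$
and the couplings of all its other pairs vanish.

**Lemma 6.** *If* (i) *holds, then every quintuple is flat or exceptional, and no sextuple is sporadic.*

*Proof.* Suppose $C\ne0$. By (8), some $\Delta_p$ has the sign of $C$. Number the indices so that $p=5$. Then $\nu^2<1$ by (11). Lemma 5, applied to (13) with $s=0$ and $\xi=0$, forces $w=0$. So the quintuple is exceptional.

Now assume (18); a nonzero factor is absorbed by rescaling $x$. Put $X=T_3-T_2$ and $Y(c)=T_3+T_2-2cT_1+c^2X$. System (14) gives
$$\dot X=[X,T_1],\qquad \dot Y(c)=[Y(c),\,cX-T_1].$$
Take $\xi=-T_1$ and
$$(x_1,\dots,x_6)=\tfrac14\big(4X,\;Y(1),\;0,\;-Y(2),\;Y(0),\;-Y(-1)\big),$$
with all other $x_i$ zero. The sum of the $x_i$ vanishes. For $i=1,\dots,6$, the fields $\sum_jJ_{ij}x_j+\xi$ are
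$$T_1-\tfrac32X,\quad X-T_1,\quad\tfrac34(T_2+T_3),\quad2X-T_1,\quad-T_1,\quad-X-T_1 .$$
So Lemma 5 applies with $p=3$ and $\beta_1^2+\beta_2^2-\beta_3^2=0$. $\Box$

**Groups of Higher Rank.**

**Lemma 7.** *If $r\ge2$ and* (i) *holds, then no quintuple is exceptional.*

*Proof.* Suppose there is one, and let its apex play the role of $n$. Then (13) with $w=0$ is an invariant subsystem of (2), and $s$ is constant.

Let the $e_a$ span the $\mathfrak{su}(2)$ of a long root $\theta$. Since $r\ge2$, there is a root $\gamma$ with $\gamma(\theta^\vee)=1$. The root spaces of $\gamma$ and $\gamma-\theta$ span a two-dimensional $\mathfrak{su}(2)$-module $W$. For any $\tau\in\mathbb R$ we can choose $s$ in the Cartan subalgebra of $\mathfrak k$ with $\theta(s)=0$ and $\mathrm{ad}_s|_W=-i\tau$. With this $s$, (16) solves (13).

On $W$ we have $\mathrm{ad}_{e_2}\mathrm{ad}_{e_3}=-\mathrm{ad}_{e_3}\mathrm{ad}_{e_2}=\frac12\mathrm{ad}_{e_1}$, and cyclically. Fix $0\ne\zeta\in W$. The variations $\delta s=0$, $\delta T_a=\varphi_a[e_a,\zeta]$ solve the variational equation provided that
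$$\dot\varphi=i\tau\,\mathrm{diag}(\alpha_1,\alpha_2,\alpha_3)\varphi+\frac12\begin{pmatrix}0&-\tanh t&-\operatorname{sech}t\\-\tanh t&0&-\operatorname{sech}t\\ \operatorname{sech}t&\operatorname{sech}t&0\end{pmatrix}\varphi .$$

As before, define $(N_\pm\varphi)(t)=\mathrm{diag}(1,1,-1)\varphi(t+\pi i)$. Letting $\mathrm{Re}\,t\to\pm\infty$, we see that both operators have eigenvalues $q_1,q_2,-q_3$. Here $q_a=e^{-\pi\omega_a}$, with
$$\omega_{1,2}=\tfrac12\Big(\tau(\alpha_1+\alpha_2)\pm\sqrt{\tau^2(\alpha_1-\alpha_2)^2-1}\Big),\qquad\omega_3=\tau\alpha_3 .$$
For large $\tau$, the $q_a$ are distinct positive numbers.

The residue at $\pi i/2$ is $\frac12(1-uu^*)$, where $u=(1,1,i)^T$. It is diagonalizable with eigenvalues $\frac12,\frac12,-1$, no two of which differ by a nonzero integer. So $N_-^{-1}N_+$ is conjugate to $\mathrm{diag}(-1,-1,1)$, and $N_++N_-$ has rank one.

We now argue as for hypergeometric groups [BH]. If $N_\pm$ had a common proper nonzero invariant subspace, then $N_++N_-$ would vanish on it or on the quotient. Then $N_+$ and $-N_-$ would share an eigenvalue, which they do not. So the group generated by $N_\pm$ is irreducible, and the identity component of its Zariski closure is reductive.

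This component is not a torus. Otherwise suitable powers of $N_+$ and $N_-$, which have simple spectrum, would commute, and $N_\pm$ would have the same eigenlines. Hence the group is not virtually solvable. As in Lemma 4, the monodromy group contains a normal subgroup of it with cyclic quotient. This contradicts Lemmas 2 and 3. $\Box$

## 4 Proof of the Classification

**Flat Quintuples.** If $A_{ij}=A_{uj}=\gamma$, then
$$M_{iujv}=(A_{iu}-\gamma)(A_{iv}-A_{uv})(A_{jv}-\gamma). \tag{19}$$

Formula (3) says that $A_{ij}$ is the slope of the line through the points $p_i=(z_i,b_i)$ and $p_j$; see [M] for the relations among such slopes. Suppose (3) holds for three indices $i,j,k$, and let $v$ be a fourth index. Let $\ell_{iv}$ be the line through $p_i$ with slope $A_{iv}$. Its defining affine function takes the value $(A_{ij}-A_{iv})(z_j-z_i)$ at $p_j$.

The determinant of the $3\times3$ matrix of these values is a nonzero multiple of $M_{ijkv}$. So $M_{ijkv}=0$ whenever $\ell_{iv},\ell_{jv},\ell_{kv}$ are concurrent in $\mathbb{RP}^2$. The converse holds if $p_i,p_j,p_k$ are not collinear.

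In particular, all cubics vanish for a Gaudin matrix. By (19) they also vanish on every quadruple with exactly two or three indices in a block. Hence they vanish on $\mathcal G$.

**Lemma 8.** *If all $M_{ijkl}$ vanish and $A$ has no block, then $A$ is a Gaudin matrix.*

*Proof.* We may assume $m\ge3$.

Step 1. *Some triple has three distinct couplings.* Suppose not. We show by induction that the indices split into two nonempty sets $I,I'$ with all couplings between them equal to one number $\gamma$. One of these sets is then a block, a contradiction.

Given such a splitting, add an index $v$. If all couplings of $v$ to one of the two sets equal $\gamma$, put $v$ into the other set. Otherwise $v$ has couplings different from $\gamma$ to both sets. By the assumption on triples, all such couplings are equal. If $\gamma$ does not occur among the couplings of $v$, split off $\{v\}$.

In the remaining case we may assume that $I_0=\{u\in I\mid A_{uv}=\gamma\}$ is nonempty. Choose $j\in I'$ with $A_{jv}\ne\gamma$. By (19), $A_{iu}=\gamma$ for all $u\in I_0$ and $i\in I\setminus I_0$. So we can split off $I_0$.

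Step 2. By Step 1, there is a set $X$ of indices on which (3) holds with points $p_i$ that are not all collinear. Take $X$ of maximal size, and suppose that some $v\notin X$ exists.

The lines $\ell_{iv}$, $i\in X$, are not all equal. Let $\ell_{iv}\ne\ell_{jv}$ meet at $p_v\in\mathbb{RP}^2$. If $p_k$ is off the line $p_ip_j$, then $\ell_{kv}$ passes through $p_v$. For a further point $p_l$ on $p_ip_j$, use the triple formed by $l$, such a $k$, and one of $i,j$ whose line differs from $\ell_{kv}$. Thus all the lines pass through a unique point $p_v$. By maximality of $X$, this point is at infinity or is one of the $p_i$.

Step 3. If every $p_v$ is at infinity, then $X$ is a block. Otherwise the set $I=\{i\}\cup\{u\notin X\mid p_u=p_i\}$ has at least two elements for some $i\in X$. We show that $I$ is a block, which finishes the proof.

For $u\in I$ and $j\in X\setminus\{i\}$ we have $A_{uj}=A_{ij}$. Suppose $A_{uv}\ne A_{iv}$ for some $v\notin X\cup I$. By non-collinearity, there is $j\in X\setminus\{i\}$ with $A_{ij}\ne A_{iu}$. Then (19) gives $A_{jv}=A_{ij}$, so $\ell_{jv}$ is the line $p_ip_j$. Since $p_v\ne p_i$, we get $A_{iv}=A_{ij}$, and hence $A_{uv}\neq A_{ij}$.

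Apply Step 2 with $u$ in place of $i$. The distinct lines $\ell_{uv}$ and $\ell_{jv}$ meet at $p_i$. So all the lines $\ell_{kv}$, $k\in X$, pass through $p_i$. This means $p_v=p_i$, a contradiction. $\Box$

Induction on $m$ now proves the last statement of Theorem 1. For $r\ge2$, the implication (i)$\Rightarrow$(iii) follows from (9) and Lemmas 6 and 7.

**Exceptional Quintuples.** Call $i,j$ *twins* in a set $S$ of indices if $J_{ik}-J_{jk}$ does not depend on $k\in S\setminus\{i,j\}$. A quadruple containing twins has $\Delta=0$. So there are no twins in an exceptional quintuple, nor in any of its quadruples.

**Lemma 9.** *Suppose that every quintuple is flat or exceptional, no sextuple is sporadic, and $A$ has no block. If there is an exceptional quintuple $X$, then $n=5$.*

*Proof.* Step 1. *Each $v\notin X$ has a twin in $S=X\cup\{v\}$.* Suppose not, so that $S$ has no twins at all. Let $E$ be the set of $i\in S$ for which $S\setminus\{i\}$ is exceptional, and let $p(i)$ be the corresponding apex. By the cocycle property, $|E|\ge2$.

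By (6), the couplings of one index of an exceptional quintuple to the other four are determined, up to a common additive constant, by the remaining couplings and the position of the apex. So for distinct $i,j\in E$ we can have neither $p(i)=p(j)$, nor both $p(i)=j$ and $p(j)=i$. In either case $i$ and $j$ would be twins.

Suppose that exactly one of the last two equalities holds, say $p(6)=5$ and $p(5)=4$. In the gauge $J_{i5}=0$ write
$$(J_{12},J_{13},J_{23})=(J_{34},J_{24},J_{14})=u .$$
Condition (6) for the apex $4$ gives $(J_{36},J_{26},J_{16})=3u+(t,t,t)$ for some $t$. By (9), $C_{12365}=24V(u)$, while the term omitting $6$ is $-V(u)\ne0$. This contradicts (12).

So $p$ maps $E$ injectively into $S\setminus E$, and $|E|\le3$. Number the indices so that $4,6\in E$, $p(6)=5$ and $p(4)=1$. Choose the gauge
$$J_{i5}=0,\qquad J_{14}=J_{23}=0,\qquad J_{12}=J_{34}=a,\qquad J_{13}=J_{24}=b,$$
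where $0,a,b$ are distinct. Condition (6) for the apex $1$ gives $J_{16}=a+b$, $J_{26}=2a$ and $J_{36}=2b$. With $t=J_{46}$, formula (9) yields
$$M_{1246}=M_{1346}=ab(a+b)-t(a^2-ab+b^2),\qquad M_{2346}=2(a-b)\big(3ab-t(a+b)\big).$$
The second expression vanishes because $1\notin E$. The first vanishes because $|E|\le3$.

Eliminating $t$, we get $(2a-b)(a-2b)=0$. After interchanging $2$ and $3$ if necessary, $b=t=2a$. Subtracting $2a$ from all couplings that do not involve $5$ is a gauge transformation. Dividing the result by $-a$ gives (18), a contradiction.

Step 2. The twin of $v$ is unique, since $X$ has no twins. For $j\in X$, let $I_j$ consist of $j$ and all $v\notin X$ whose twin is $j$.

Take $v\in I_j\setminus X$ and $u\in I_i\setminus X$, with $i\ne j$. The quintuple $X'$ obtained from $X$ by replacing $i$ with $u$ is exceptional, so $v$ has a twin $j'$ in $X'\cup\{v\}$. If $j'=u$, then $i,j$ are twins in $X$. If $j'\ne u,j$, then $j,j'$ are twins in $X\setminus\{i\}$. Both are impossible, so $j'=j$.

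Hence $J_{vk}-J_{jk}$ does not depend on $k\notin I_j$. If $n>5$, some $I_j$ has at least two elements, and so does its complement. Whichever of these two sets does not contain $n$ is a block of $A$. $\Box$

*End of the proof of Theorem 1.* Let $r=1$ and assume (i). The conclusions of Lemma 6 hold for $A$, and they pass to principal submatrices. By Lemmas 8 and 9, a matrix with these properties and without blocks is Gaudin or exceptional. Induction on $m$ gives $A\in\mathcal G^+$. $\Box$

*Proof of Corollary 2.* For $A\in\mathcal G^+$, use the algebra of Lemma 1 and one component of $\mu$.

Let $A\notin\mathcal G^+$, and change its diagonal to make it positive definite. Then $\mathcal I$ is not complete, since otherwise $\mathcal I$ and the right-invariant momenta would form a complete set on $T^*Q$. So completeness fails at all points of a nonempty Zariski open set, and hence on almost every product of spheres.

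The polynomial ring is free over $\mathbb R[|x_1|^2,\dots,|x_m|^2]$, with a basis of products of harmonic polynomials. In bounded degree, $\{h,\cdot\}$ is given by a matrix depending polynomially on the $\ell_i^2$. Outside a proper algebraic set, its kernel is the specialization of the generic kernel. So for almost all radii, every polynomial integral on the product of spheres extends to an element of $\mathcal I$. This proves the first statement.

For (4) and unit spins, the functions $h,F,|\mu|^2,\mu_3$ commute, and they are independent by Step 2 of Lemma 1. Steinigeweg and Schmidt [SS, Section 2] show that four spins have three independent commuting integrals of the form (1) only if $M_{1234}=0$. For (4) we have $M_{1234}=2V(A_{12},A_{13},A_{23})\ne0$. $\Box$

## 5 Topological Entropy

We now give the spin of Lemma 4 a small positive length. The resulting mechanism is a logarithmic twist followed by a scattering rotation. It is analogous to the one known for saddle-centre loops [MHO].

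*Proof of Theorem 2.* By (9), there is a quintuple that is neither flat nor exceptional. As in Lemma 6, number it so that $\nu^2<1$; then $w\ne0$. Restrict (13) to $\mathfrak{su}(2)=(\mathbb R^3,\times)$, arrange (15), and put $s=\varepsilon\sigma$ with $|\sigma|=1$. Then $T$ satisfies (14) up to terms $O(\varepsilon)$, and
$$\dot\sigma=\sigma\times(\Omega T_1+\beta T_3).$$

Step 1. *The integrals.* Put $g_{ab}=\langle T_a,T_b\rangle$, $\tau_a=\langle T_a,\sigma\rangle$ and $\eta=\mathrm{diag}(-1,-1,1)$. At $\varepsilon=0$ we have $\dot g=2\det(T)\eta$. The five integrals $|x_1|^2,\dots,|x_4|^2,h$ then become five independent linear forms in $g$ that vanish on $\eta$. So they combine into an integral
$$g+\varepsilon S(\tau)\pmod{\mathbb R\eta},$$
where $S$ is a linear map into symmetric matrices. Let $\mathcal N_\varepsilon$ be its level $\mathrm{diag}(0,0,1)$. These sets are compact and uniformly bounded. On $\mathcal N_\varepsilon$,
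$$g_{13},g_{23}=O(\varepsilon),\qquad g_{11}+g_{33}=1+O(\varepsilon),\qquad g_{11}-g_{22}+2ig_{12}=\varepsilon(\lambda_1\tau_1+\lambda_2\tau_2+\lambda\tau_3) \tag{20}$$
for some complex constants $\lambda_1,\lambda_2,\lambda$.

We claim that $\lambda\ne0$. Write $x_i=\sum_a\xi_{ia}T_a-s/4$ for $i\le4$. The vectors $\xi_i$ are nonzero, sum to zero, and satisfy $\xi_i^T\eta\xi_i=0$. Hence $\xi_{i3}\ne0$. Expanding $|x_i|^2$ gives $\xi_i^TS(0,0,1)\xi_i=-\frac12\xi_{i3}$. If $\lambda=0$, then modulo $\eta$ the quadratic form $S(0,0,1)$ is the product of the third coordinate and a linear form $\ell$. Then $\ell(\xi_i)=-\frac12$ for all $i$, which contradicts $\sum\xi_i=0$.

Step 2. *The sections.* Let $\Sigma^\pm\subset\mathcal N_\varepsilon/SO(3)$ be given by $|T_3|=\frac12$ and $\pm\det T>0$. There $g=\mathrm{diag}(\frac34,\frac34,\frac14)+O(\varepsilon)$, so both sections are transversal to the flow. By the implicit function theorem, each is a sphere, parametrized by the components of $\sigma$ in an orthonormal frame attached to $T$.

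The flow leads from $\Sigma^-$ to $\Sigma^+$ in bounded time, near the middle part of (16). As $\varepsilon\to0$, this map tends to a rotation $R_0$.

Step 3. *The passage from $\Sigma^+$ to $\Sigma^-$.* In the region $\rho=|T_3|\ge\frac12$, the vector $e=T_3/\rho$ satisfies $\dot e=O(\varepsilon)$, by (20). Use a frame with third vector $e$ and angular velocity $O(\varepsilon)$, and identify $e^\perp$ with $\mathbb C$. Let $\zeta_1,\zeta_2$ be the projections of $T_1,T_2$ to $e^\perp$, and put $u=\zeta_1+i\zeta_2$, $v=\zeta_1-i\zeta_2$. In the time $\theta=\int\rho\,dt$ we have
$$u'=u+O(\varepsilon),\qquad v'=-v+O(\varepsilon),\qquad\sigma'=\sigma\times\Big(\beta e+\Omega\frac{u+v}{2\rho}\Big)+O(\varepsilon).$$
Also, by (20),
$$|u|^2+|v|^2=4(1-\rho^2)+O(\varepsilon),\qquad u\bar v=\varepsilon\lambda\sigma_3+O\big(\varepsilon(|u|+|v|+\varepsilon)\big). \tag{21}$$

Start on $\Sigma^+$ at $\theta=0$, with the frame chosen so that $u=O(\varepsilon)$ and $v=\sqrt3+O(\varepsilon)$. As long as the trajectory stays in the region,
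$$v=\sqrt3\,e^{-\theta}+O(\varepsilon),\qquad u=\varepsilon Ue^{\theta}+O(\varepsilon),$$
where the constant $U$ depends on the trajectory and is bounded. At $\theta_*=\frac12\log(1/\varepsilon)$, formula (21) gives $\sqrt3\,U=\lambda\sigma_3(\theta_*)+O(\sqrt\varepsilon)$.

Suppose that $\sigma_3(\theta_*)$ is bounded below by a positive constant. Then the trajectory reaches $\Sigma^-$ at the time
$$\theta_1=-\log\big(\varepsilon|\lambda|\sigma_3(\theta_*)/3\big)+o(1),$$
with $u=\sqrt3\lambda/|\lambda|+o(1)$ and $v=o(1)$.

On $[0,\theta_*]$, the coefficients of the equation for $\sigma$ differ by $o(1)$ in $L^1$ from those along the incoming end of the separatrix. On $[\theta_*,\theta_1]$ the same holds for the outgoing end of a fixed rotated copy of the separatrix. The evolution is orthogonal, so the propagators also differ by $o(1)$.

The field tends exponentially to $\beta e$ along both ends. Hence the passage map is $R_2\circ\mathrm{Rot}(-\beta\theta_1)\circ R_1+o(1)$. Here $\mathrm{Rot}$ denotes rotation about the third axis, $R_1$ and $R_2$ are fixed rotations, and $\sigma_3(\theta_*)=(R_1\sigma)_3+o(1)$.

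The product $R=R_1R_0R_2$ describes the scattering along the whole separatrix. By Lemma 4(a), it does not preserve the third axis. Use $R_1\sigma$ as the coordinate on $\Sigma^+$, and let $\varepsilon\to0$ along a sequence with $\beta\log(\varepsilon|\lambda|/3)\in2\pi\mathbb Z$. On each compact subset of $\{\sigma_3>0\}$, the return maps $\Pi_\varepsilon$ are then eventually defined and continuous. They converge uniformly there to
$$\Pi(\sigma)=R\,\mathrm{Rot}(\beta\log\sigma_3)\,\sigma .$$

Step 4. *The horseshoe.* The equator and its image under $R$ meet transversally at a point $q$. Near $q$, use the coordinates $a=\sigma_3$ and $b=(R^{-1}\sigma)_3$. Note that $b\circ\Pi=a$. Fix a short arc of the equator centred at $R^{-1}q$. The function $a\circ R$ has opposite signs at its two ends.

Let $\delta>0$ be small. Since $\beta\ne0$, there are disjoint closed intervals $I_1,I_2\subset(0,\delta)$ such that $\mathrm{Rot}(\beta\log a)q$ traverses this arc as $a$ traverses $I_j$. Put $D_j=I_j\times[-\delta,\delta]$. Then $\Pi(D_j)$ lies in the coordinate chart and in $\{|b|<\delta\}$. One of the two sides $a\in\partial I_j$ is mapped into $\{a<0\}$, and the other into $\{a>\delta\}$.

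These strict inequalities also hold for $\Pi_\varepsilon$ when $\varepsilon$ is small. By the Poincaré–Miranda theorem, every periodic word in $\{1,2\}$ is the itinerary of a periodic orbit of $\Pi_\varepsilon$ in $D_1\cup D_2$. So $\Pi_\varepsilon$ has a compact invariant set with the full two-shift as a factor. The return times on it are bounded, so the flow on $\mathcal N_\varepsilon/SO(3)$ has positive entropy.

This flow does not depend on the gauge. It is therefore a factor of the Euler flow (2) on $\mathcal N_\varepsilon$, where $h$ is a positive constant. The latter is a factor of the geodesic flow on a compact invariant subset of an energy level. $\Box$

*Proof of Corollary 1.* In a graph, every triple has two equal couplings. So no submatrix is exceptional. By (19), $M_{ijkl}\ne0$ exactly when the four vertices induce a path. Now apply Theorems 1 and 2. $\Box$

## References

[AM] M. Adler, P. van Moerbeke, The algebraic integrability of geodesic flow on $SO(4)$, *Invent. Math.* 67 (1982).

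[AFV] L. Aguirre, G. Felder, A. P. Veselov, Gaudin subalgebras and stable rational curves, *Compos. Math.* 147 (2011).

[AE] L. Allen, J. H. Eberly, *Optical Resonance and Two-Level Atoms*, Wiley, 1975.

[BH] F. Beukers, G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, *Invent. Math.* 95 (1989).

[BP] L. T. Butler, G. P. Paternain, Collective geodesic flows, *Ann. Inst. Fourier* 53 (2003).

[CFR] A. Chervov, G. Falqui, L. Rybnikov, Limits of Gaudin algebras, quantization of bending flows, Jucys–Murphy elements and Gelfand–Tsetlin bases, *Lett. Math. Phys.* 91 (2010).

[H] L. Haine, The algebraic complete integrability of geodesic flow on $SO(N)$, *Comm. Math. Phys.* 94 (1984).

[J1] B. Jovanović, Integrability of invariant geodesic flows on $n$-symmetric spaces, arXiv:1006.3693.

[J2] B. Jovanović, Symmetries and integrability, *Publ. Inst. Math. (Beograd)* 84(98) (2008).

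[LO] A. J. Ledger, M. Obata, Affine and Riemannian $s$-manifolds, *J. Differential Geom.* 2 (1968).

[M] J. L. Martin, The slopes determined by $n$ points in the plane, *Duke Math. J.* 131 (2006).

[MHO] A. Mielke, P. Holmes, O. O'Reilly, Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center, *J. Dynam. Differential Equations* 4 (1992).

[MF] A. S. Mishchenko, A. T. Fomenko, Euler equations on finite-dimensional Lie groups, *Math. USSR-Izv.* 12 (1978).

[MR] J. J. Morales-Ruiz, J.-P. Ramis, Galoisian obstructions to integrability of Hamiltonian systems, *Methods Appl. Anal.* 8 (2001).

[P] A. Panasyuk, Projections of Jordan bi-Poisson structures that are Kronecker, diagonal actions, and the classical Gaudin systems, *J. Geom. Phys.* 47 (2003).

[SS] R. Steinigeweg, H.-J. Schmidt, Classes of integrable spin systems, arXiv:math-ph/0504009.

[V] A. P. Veselov, On integrability conditions for the Euler equations on $SO(4)$, *Dokl. Akad. Nauk SSSR* 270 (1983).

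[W] A. Weinstein, The local structure of Poisson manifolds, *J. Differential Geom.* 18 (1983).

[Z] S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I, *Funct. Anal. Appl.* 16 (1982).
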